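# The sandwich theorem for graph coverings with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordenave, Li and Thomas proved that all normal covers of a finite graph lying above its maximal abelian cover have the same spectral atoms. They also proved that the spectral measures differ on an interval $I$ by at most $c/\log^\alpha(1/|I|)$, for some $c,\alpha>0$ depending on the cover. We prove this with $\alpha=1$ and a constant independent of the cover, and we show that no larger exponent is possible. The atom formula and the exponent $1$ also extend to a larger class of covers, which includes generic infinite cyclic covers. The main tool is a two-sided comparison of Fuglede–Kadison determinants that is uniform over all complex weights.

## 1. Introduction

Let $G=(V,E)$ be a finite connected multigraph, with loops allowed. Write $\vec E$ for its set of oriented edges, and fix an orientation $E_+\subset\vec E$. Let $H$ be a Schrödinger operator on $G$, with a real potential and weights $w_{\bar e}=\overline{w_e}\ne0$.

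For a connected normal cover $G_\Gamma$ with deck group $\Gamma$, let $\mu_\Gamma$ be the spectral measure (density of states) of the lift of $H$. For the maximal abelian cover $G^{\rm ab}$ we write $\mu_{\rm ab}$.

Let $\mathcal Z$ be the set of $2$-regular subgraphs of $G$ with each cycle oriented, including the empty subgraph. These are distinct elements of $H_1(G;\mathbb Z)\subset\mathbb Z^{E_+}$. Let $m_{G\setminus\gamma}$ be the weighted matching polynomial of the graph left after deleting the vertices of $\gamma$, and put
$$k_\theta=\min_{\gamma\in\mathcal Z}\operatorname{ord}_\theta m_{G\setminus\gamma}.$$

### Previous results

The atoms of the universal cover were described by Aomoto [Ao] and by Banks, Garza-Vargas and Mukherjee [BGM]. Li, Magee, Sabri and Thomas [LMST] located the atoms of $G^{\rm ab}$, and Spier [Sp] proved that the two sets coincide. The strongest general result is the following.

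**Sandwich theorem** (Bordenave, Li, Thomas [BLT]). *If $G_\Gamma\to G$ factors through $G^{\rm ab}$, then $\mu_\Gamma(\{\theta\})=k_\theta/|V|$ for all $\theta$. There are $c,\alpha>0$, depending on $G,\Gamma,H$, such that $|\mu_\Gamma(I)-\mu_{\rm ab}(I)|\le c/\log^\alpha(1/|I|)$ for all short intervals $I$.*

The inductive proof in [BLT] at least halves the exponent each time a $2$-regular subgraph is deleted. Bordenave [Bo, Theorem 1], extending Craig and Simon [CS], obtained exponent $1$ for scalar group-algebra elements satisfying an indicability condition. His inductive theorem for matrices [Bo, Theorem 3] also loses in the exponent at each step.

In the other direction, Kotowski and Virág [KV] found spectral mass of order $1/\log^2(1/\varepsilon)$ in $[-\varepsilon,\varepsilon]$ on lamplighter groups. For each $\delta>0$, Grabowski [Gr] constructed an integral group-ring element with mass at least $c/\log^{1+\delta}(1/\varepsilon)$ in $(0,\varepsilon)$. His examples are not required to satisfy the sandwich hypothesis.

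### New results

Call $\phi\in\mathbb Z^{E_+}$ *separating* if $\gamma\mapsto\langle\phi,\gamma\rangle$ is injective on $\mathcal Z$. For example, take $\phi=0$ on a spanning tree and $\phi=1,3,9,\dots$ on the other edges.

Call $G_\Gamma$ *separating* if $\mathcal Z\to H_1(\Gamma;\mathbb Q)$ is injective. Equivalently, some homomorphism $\Gamma\to\mathbb Z$ sends the voltages of the cover to a separating $\phi$.

Every cover above $G^{\rm ab}$ is separating. Those covers have $b_1(\Gamma)=b_1(G)$, whereas a separating cover can have $\Gamma=\mathbb Z$ however large $b_1(G)$ is.

**Theorem A.** *Let $G_\Gamma$ be separating, and let $\nu_\Gamma$ be the continuous part of $\mu_\Gamma$. Then $\mu_\Gamma(\{\theta\})=k_\theta/|V|$ for all $\theta$, and*
$$\sup_{x\in\mathbb R}\int\log^+\frac1{|x-y|}\,d\nu_\Gamma(y)\le C. \tag{1}$$
*For every interval with $0<|I|<1$,*
$$|\mu_\Gamma(I)-\mu_{\rm ab}(I)|\le\frac{C}{\log(1/|I|)}. \tag{2}$$
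*The constant depends only on $G,H,\phi$. In particular, one constant $C(G,H)$ serves for all covers above $G^{\rm ab}$.*

The exponent in (2) cannot be increased, even if the constant may depend on the cover.

**Theorem B.** *There are a finite connected multigraph $G$, a normal cover $G_\Gamma$ above $G^{\rm ab}$ with $\Gamma$ solvable, and $C>0$ with the following property. For the adjacency operator, $\mu_\Gamma$ has no atoms, and for all small $\varepsilon>0$,*
$$\mu_\Gamma([-\varepsilon,\varepsilon])-\mu_{\rm ab}([-\varepsilon,\varepsilon])\ge\frac1{\log(1/\varepsilon)\,(\log\log(1/\varepsilon))^{C}}.$$

In particular, a single matrix over an integral group ring exceeds Grabowski's lower bounds for all $\delta$ at once.

Theorem A follows from a statement that does not require self-adjointness. Let $F$ be the free group on $(g_e)_{e\in E_+}$, and put $g_{\bar e}=g_e^{-1}$. A *$G$-matrix* is
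$$A=\sum_{v\in V}x_vE_{vv}+\sum_{e\in\vec E}w_e\,g_e\,E_{o(e)t(e)}\in M_V(\mathbb CF).$$
Here $E_{uv}$ are the matrix units, and $x_v,w_e$ are arbitrary complex numbers, possibly zero.

A *unitary tuple* is a family $U=(U_e)_{e\in E_+}$ of unitaries in a von Neumann algebra $\mathcal M$ with a faithful normal tracial state $\tau$. Substituting $U_e$ for $g_e$ gives $A(U)$. Substituting the voltages of a cover gives the lifted operator $A_\Gamma$ over the group von Neumann algebra $\mathcal N\Gamma$. Substituting commuting variables gives the Laurent polynomial $P_A(z)=\det A(z)$.

Let $\|P_A\|$ be the largest modulus of a coefficient of $P_A$. Let
$$\Delta(T)=\exp\big((\operatorname{Tr}\otimes\tau)\log|T|\big)$$
be the Fuglede–Kadison determinant, which is $0$ if $T$ has a kernel.

**Theorem C.** *(a) For each separating $\phi$ there is $C=C(G,\phi)$ such that, for all $G$-matrices $A$ and all unitary tuples $U$,*
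$$C^{-1}\|P_A\|\le\exp\int_{\mathbb T}\log\Delta\big(A(\zeta^\phi U)\big)\,d\zeta\le C\|P_A\|.$$
*Here $(\zeta^\phi U)_e=\zeta^{\phi_e}U_e$, and $d\zeta$ is Haar probability measure.*

*(b) For every separating cover,*
$$C^{-1}\|P_A\|\le\Delta(A_\Gamma)\le C\|P_A\|.$$
*For covers above $G^{\rm ab}$, the constant can be taken to depend only on $b_1(G)$.*

The constants come from compactness and are not explicit. We do not know whether the $\log\log$ factor in Theorem B can be replaced by an arbitrarily slowly growing one.

## 2. Conventions

We use the following standard facts [FK, Br, Lü]. The determinant $\Delta$ is multiplicative, factors over the diagonal blocks of a triangular matrix, and is norm-continuous at invertible operators. If $T(\zeta)$ is holomorphic, then $\log\Delta(T(\zeta))$ is subharmonic or identically $-\infty$ [Br]. We write $\operatorname{rk}$ for the von Neumann rank, normalised so that $1\in\mathcal M$ has rank $1$.

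Two square matrices over $\mathbb CF$ are *equivalent* if they are connected by the following moves:

- adding or removing a direct summand $(1)$;
- multiplying on either side by an invertible complex matrix, a unipotent elementary matrix, or a diagonal matrix with entries in $F$.

Eliminating an unknown by a pivot in $\mathbb C^\times F$ is an equivalence.

If $A$ and $B$ are equivalent, then $P_A=cz^kP_B$ with $c\ne0$, and $\Delta(A(U))=|c|\Delta(B(U))$ for all unitary tuples. So the ratio $\Delta(A(U))/\|P_A\|$ is preserved. Invertibility at any tuple of invertible elements is also preserved.

## 3. Determinants that are zero or a monomial

In this section $G$ need not be connected. The two lemmas extend to arbitrary complex weights two results of [BLT]: the lower bound on atoms, and invertibility for "$\theta$-phobic" graphs. The proofs use no matching theory. The first is a current-conservation argument in the spirit of [Ao].

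**Lemma 1.** *For every $G$-matrix $A$ and every tuple $U$ of invertible elements of $\mathcal M$,*
$$\operatorname{rk}A(U)\le\operatorname{rank}_{\mathbb C(z)}A(z).$$
*The same holds for every submatrix of $A$.*

*Proof.* Replacing a row or column by zero gives another $G$-matrix, so the second claim follows from the first. We induct on the rank of $A(z)$. If zeroing some row or column lowers that rank, we are done, since it lowers $\operatorname{rk}A(U)$ by at most $1$.

Otherwise each row of $A(z)$ is a combination of the other rows, and likewise for columns. Since the field is infinite, there are $\psi,\varphi\in\mathbb C(z)^V$ with no zero coordinate such that $A(z)\psi=0$ and $\varphi^TA(z)=0$. Apply $z_e\partial/\partial z_e$ to the first equation and multiply by $\varphi^T$. For $e:u\to v$ this gives
$$w_ez_e\varphi_u\psi_v=w_{\bar e}z_e^{-1}\varphi_v\psi_u.$$
So $w_e$ and $w_{\bar e}$ vanish together. When they do not vanish,
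$$z_e^2=\frac{w_{\bar e}}{w_e}\cdot\frac{\psi_u/\varphi_u}{\psi_v/\varphi_v}.$$
Multiplying around a cycle of such edges would make a nonconstant monomial constant. Hence the edges with nonzero weights form a forest.

Then $A$ is conjugate to the complex matrix $A(1)$ by a diagonal matrix with entries in $F$, and both ranks equal $\operatorname{rank}A(1)$. ∎

We use the following consequence repeatedly.

> **(∗)** Let $S$ be a square submatrix of a $G$-matrix, with $S(U)$ invertible. Let $S'$ be obtained by adjoining one row and one column. If $\det S'(z)=0$, then the Schur complement of $S(U)$ in $S'(U)$ is zero.

Indeed, that Schur complement has rank $0$ by Lemma 1.

**Lemma 2.** *If $P_A=az^k$ with $a\ne0$, then for every unitary tuple $U$ the operator $A(U)$ is invertible and $\Delta(A(U))=|a|$.*

*Proof.* We induct on $|V|+|E|$, the empty graph being trivial. We may discard edges whose two weights both vanish. Since factors of a monomial are monomials, we may assume that $G$ is connected.

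**Case 1: some $e:u\to v$ has $w_e\ne0=w_{\bar e}$.** Let $A'$ be $A$ with this edge deleted. Let $S$ be $A'$ without row $u$ and column $v$. Then
$$P_A=P_{A'}\pm w_ez_e\det S(z).$$
Neither $P_{A'}$ nor $\det S(z)$ involves $z_e$, so exactly one of them is nonzero.

Suppose $\det S(z)=0$. By induction $A'(U)$ is invertible with determinant $|a|$. By Lemma 1, $\dim\ker S(U)\ge1$. Extend each $f\in\ker S(U)$ by $f_v=0$. Then $A'(U)f$ is supported at $u$, and $f\mapsto(A'(U)f)_u$ embeds $\ker S(U)$ in the kernel of the entry $(A'(U)^{-1})_{vu}\in\mathcal M$. That entry is therefore zero. Hence
$$A'(U)^{-1}A(U)=1+w_eA'(U)^{-1}U_eE_{uv}$$
is unipotent triangular in a suitable ordering, and the claim follows.

Suppose instead that $P_{A'}=0$. Then $S$ is a graph matrix on a smaller graph. If $u=v$, delete that vertex. If $u\neq v$, set to zero the weights of the oriented edges leaving $u$ or entering $v$, contract $e$, and give the new vertex diagonal coefficient $0$.

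By induction $S(U)$ is invertible with determinant $|a/w_e|$. By (∗) applied to $A'$, its Schur complement in $A(U)$ is $w_eU_e$. The claim follows.

**Case 2: $q_e:=w_ew_{\bar e}\ne0$ for every edge.** The substitution $z_e\mapsto(w_{\bar e}/w_e)z_e^{-1}$, made for all $e$, transposes $A(z)$. So the set of exponents of each principal minor is symmetric about $0$. In particular $P_A=a$.

Let $D_v$ and $D_{uv}$ be the principal minors of $A(z)$ with the indicated vertices deleted. If $e$ is a loop at $v$, the coefficient of $z_e$ in $P_A$ shows that $D_v=0$.

For a non-loop $e:u\to v$, let $A'$ be $A$ without this edge, and let $C_{uv},C_{vu}$ be the cofactors of $A'(z)$. Then
$$a=P_{A'}+w_ez_eC_{uv}+w_{\bar e}z_e^{-1}C_{vu}-q_eD_{uv},$$
so $C_{uv}=C_{vu}=0$. The corresponding cofactors of $A(z)$ are thus $-w_{\bar e}z_e^{-1}D_{uv}$ and $-w_ez_eD_{uv}$.

Put $p_e=-q_eD_{uv}$. Laplace expansion along a row and the Desnanot–Jacobi identity give
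$$a=x_vD_v+\sum_{\text{non-loops }e\ni v}p_e,\qquad q_eD_uD_v=p_e(p_e-a). \tag{3}$$

*Suppose some $D_v=0$.* By (3), each $p_e$ at $v$ is $0$ or $a$, and some edge $e:u\to v$ has $p_e=a$. So $D_{uv}=-a/q_e$. By induction the block of $A(U)$ on $V\setminus\{u,v\}$ is invertible with determinant $|a/q_e|$.

Apply (∗) to the three vanishing minors $D_v,C_{uv},C_{vu}$ of $A'$. It shows that the Schur complement of this block in $A(U)$ is
$$\begin{pmatrix}0&w_eU_e\\ w_{\bar e}U_e^{-1}&*\end{pmatrix}.$$
This is invertible with determinant $|q_e|$, as required.

*Suppose all $D_v\ne0$.* Then there are no loops, and $p_e\ne0,a$ by (3). Fix an edge $f$, and let $\deg$ be the top degree in $z_f$. By symmetry, a nonzero principal minor either has degree $1$ or is independent of $z_f$.

For each edge $e=uv$, (3) gives $\deg D_u+\deg D_v=2\deg p_e$, and so $\deg D_u=\deg D_v$. At an endpoint of $f$ this degree is $0$. By connectedness, no $D_v$ depends on $z_f$. Since $f$ was arbitrary, every $D_v$ is a nonzero constant.

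Fix $v$. By induction the block on $V\setminus\{v\}$ is invertible with determinant $|D_v|$. The matrix $A-(a/D_v)E_{vv}$ has commutative determinant zero. By (∗), the Schur complement of that block in $A(U)$ is therefore the scalar $a/D_v$. ∎

## 4. Determinants with a dominant monomial

We now show that Lemma 2 is stable, uniformly in the weights.

**Proposition 3.** *There is $\epsilon=\epsilon(G)\in(0,1)$ with the following property. Suppose $P_A\ne0$, and all its coefficients but one have modulus at most $\epsilon\|P_A\|$. Then for every unitary tuple,*
$$\tfrac12\|P_A\|\le\Delta(A(U))\le2\|P_A\|.$$

The difficulty is that cancellation can make $P_A$ very small compared with the entries of $A$. We overcome it by a normalisation modelled on the null cone for quiver representations [Ki]. Assume $E\neq\varnothing$, the other case being trivial.

Let $d_v$ be the degree of $v$. A *system* consists of a complex $2\times d_{o(h)}$ matrix $B_h$ for each $h\in\vec E$. It defines a square matrix $B$ of size $2|E|$ over $\mathbb CF$ by
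$$(y_v)_{v\in V}\longmapsto\big(B_ey_{o(e)}+g_eB_{\bar e}y_{t(e)}\big)_{e\in E_+}.$$
Let $B_v$ be the $2d_v\times d_v$ matrix obtained by stacking the $B_h$ with $o(h)=v$.

Call the system *admissible* if there are nonzero row vectors $\ell_h\in\mathbb C^2$ such that, for each $v$, the rows $\ell_hB_h$ with $o(h)=v$ span a space of dimension at most $1$.

The group $\mathcal G=\prod_eGL_2(\mathbb C)\times\prod_vGL_{d_v}(\mathbb C)$ acts on systems by equivalences and preserves admissibility. We have $P_{gB}=\chi(g)P_B$ for a character $\chi$ of $\mathcal G$.

Let $\mathcal K$ be the set of admissible systems with $\|B_v\|\le1$ for all $v$. It is compact, because the $\ell_h$ may be taken to be unit vectors.

**Lemma 4.** *(a) Every $G$-matrix with $P_A\ne0$ is equivalent to an admissible system.*

*(b) Let $B$ be admissible. If $P_B=0$, then $B(U)$ is singular for every tuple of invertible complex matrices. If $P_B$ is a nonzero monomial, then the conclusion of Lemma 2 holds for $B$.*

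*Proof.* We describe matrices by their rows, viewed as linear forms.

(a) Take unknowns $\psi_v$ for $v\in V$ and $j_h$ for $h\in\vec E$. Take the rows
$$x_v\psi_v+\sum_{o(h)=v}w_hj_h\quad(v\in V),\qquad\binom{\psi_{o(e)}}{j_e}-g_e\binom{j_{\bar e}}{\psi_{t(e)}}\quad(e\in E_+).$$
Eliminating the $j_h$ using the edge rows gives $A$.

Alternatively, eliminate the vertex rows, which are nonzero because $P_A\ne0$. This restricts the unknowns at $v$ to a hyperplane of $\mathbb C^{d_v+1}$ and produces a system. The system is admissible, since each $B_h$ at $v$ has a row equal to $\pm\psi_v$.

(b) If some $B_v$ is not injective, every evaluation of $B$ is singular and there is nothing to prove. So assume all $B_v$ are injective.

At each $v$, write $\ell_hB_h=p_h\psi_v$, with a linear form $\psi_v$ and scalars $p_h$. Complete $\ell_h$ to a basis $\ell_h,\ell'_h$, and put $j_h=\ell'_hB_h$. The forms $\psi_v,(j_h)$ embed $\mathbb C^{d_v}$ in $\mathbb C^{d_v+1}$ as a hyperplane, say $x_v\psi_v+\sum_h\xi_hj_h=0$. Hence $B$ is equivalent to the matrix with independent unknowns $\psi_v,j_h$ and rows
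$$x_v\psi_v+\sum_{o(h)=v}\xi_hj_h,\qquad\binom{p_e\psi_{o(e)}}{j_e}-g_eT_e\binom{j_{\bar e}}{p_{\bar e}\psi_{t(e)}},$$
for some $T_e\in GL_2(\mathbb C)$.

Write $T_e=T_1\cdots T_m$ with $m\ge2$, where $T_i=\left(\begin{smallmatrix}a_i&b_i\\1&0\end{smallmatrix}\right)$ and $b_i\ne0$. This is possible because products of such matrices include the coordinate swap and all matrices $\left(\begin{smallmatrix}b&a\\0&1\end{smallmatrix}\right)$ with $b\neq0$. Set
$$y_0=p_e\psi_{o(e)},\quad y_1=j_e,\quad y_m=g_ej_{\bar e},\quad y_{m+1}=g_ep_{\bar e}\psi_{t(e)}.$$
Introduce new unknowns $y_2,\dots,y_{m-1}$, and replace the two rows of $e$ by
$$y_{i-1}-a_iy_i-b_iy_{i+1}\qquad(1\le i\le m).$$
This is an equivalence: eliminating the new unknowns using rows $3,\dots,m$ returns the two old rows, up to an elementary row operation.

Do this for every edge. In the unknowns $\psi_v$ and $y_1,\dots,y_m$, the result is a graph matrix on a subdivision of $G$. Its generators are specialised to $g_e$ on the last edge of each subdivided path and to $1$ on the other edges.

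A cycle traverses each subdivided path entirely or not at all, so this specialisation merges no monomials of the determinant. Lemmas 1 and 2 now apply. ∎

**Lemma 5.** *There is $\delta=\delta(G)>0$ such that the $\mathcal G$-orbit of every admissible $B$ with $P_B\ne0$ contains some $B'\in\mathcal K$ with $\|P_{B'}\|\ge\delta$.*

*Proof.* We use the shrunk-subspace theorem, which goes back to Cohn and Amitsur; see [GGOW, Theorem 1.4]. It states the following for square complex matrices $L_i$. If $\sum_iL_i\otimes X_i$ is singular for all square complex matrices $X_i$ of every common size, then some subspace $Y$ satisfies $\dim\sum_iL_iY<\dim Y$.

Let $\mathcal O$ be the set of $B\in\mathcal K$ for which some $g\in\mathcal G$ has $|\chi(g)|\ge2$ and $\|(gB)_v\|<1$ for all $v$. It is relatively open. We claim that it contains every $B\in\mathcal K$ with $P_B=0$.

For such a $B$, let $L_h$ be the square matrix having $B_h$ in its block position and zeros elsewhere. For invertible $X_h$, multiply block row $e$ of $\sum_hL_h\otimes X_h$ by $X_e^{-1}$. The result is $B(U)$ with $U_e=X_e^{-1}X_{\bar e}$, which is singular by Lemma 4. By density, the sum is singular for all $X_h$.

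Take $Y$ from the theorem, and let $Y_v$ be its projection to $\mathbb C^{d_v}$. Put $Z_e=B_eY_{o(e)}+B_{\bar e}Y_{t(e)}$. Then $\sum_hL_hY=\bigoplus_eZ_e$, so
$$\sum_e\dim Z_e<\dim Y\le\sum_v\dim Y_v.$$
Scale each source subspace $Y_v$ by $s$ and each target subspace $Z_e$ by $s^{-1}$, fixing their orthogonal complements. As $s\to\infty$, the system stays bounded, while the character $s^{\sum\dim Y_v-\sum\dim Z_e}$ tends to infinity. Multiplying also by a fixed small scalar proves the claim.

By compactness there is $\delta>0$ with $\|P_B\|\ge\delta$ on $\mathcal K\setminus\mathcal O$. Given an orbit on which $P_B\neq0$, choose $B'$ in its intersection with $\mathcal K$ so that $\|P_{B'}\|$ exceeds half the supremum over that intersection. Then $B'\notin\mathcal O$. ∎

*Proof of Proposition 3.* Suppose there are counterexamples $(A_n,U_n)$ for $\epsilon=1/n$, in algebras $(\mathcal M_n,\tau_n)$. By Lemmas 4 and 5, replace $A_n$ by an equivalent $B_n\in\mathcal K$ with $\|P_{B_n}\|\ge\delta$. Pass to a subsequence with $B_n\to B\in\mathcal K$. Then $P_B$ is a nonzero monomial.

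By Lemma 4, $\Delta(B(U_n))=\|P_B\|$ for every $n$. The same lemma applies to the tuple $(U_n)_n$ in $\prod_n\mathcal M_n$, with trace $\sum_n2^{-n}\tau_n$. It gives $\sup_n\|B(U_n)^{-1}\|<\infty$.

Hence $B(U_n)^{-1}B_n(U_n)\to1$ in norm, and
$$\frac{\Delta(A_n(U_n))}{\|P_{A_n}\|}=\frac{\Delta(B_n(U_n))}{\|P_{B_n}\|}\longrightarrow1.$$
This is a contradiction. ∎

## 5. Proofs of Theorems C and A

We move off the unit circle until one monomial dominates, and then return using subharmonicity. Dominant monomials are a standard tool in the theory of amoebas [Pu]. The passage from logarithmic potentials to log-Hölder continuity is that of [CS].

### Proof of Theorem C(a)

If $P_A=0$, all the determinants vanish by Lemma 1. Otherwise the Leibniz formula gives $P_A=\sum_{\gamma\in\mathcal Z}a_\gamma z^\gamma$. Put
$$u(\zeta)=\log\Delta(A(\zeta^\phi U)),\qquad T(s)=\max_\gamma\big(\log|a_\gamma|+s\langle\phi,\gamma\rangle\big).$$
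Then $T(0)=\log\|P_A\|$, and $T$ is $D$-Lipschitz with $D=\max_\gamma|\langle\phi,\gamma\rangle|$.

Call $s$ *good* if one term in the maximum exceeds all the others by at least $\log(1/\epsilon)$. The slopes are distinct integers, so the bad set has measure at most $|\mathcal Z|^2\log(1/\epsilon)$. Fix $L=L(G)$ larger than this number.

Replacing each $g_e$ by $\exp(s\phi_e)g_e$ in $A$ gives another $G$-matrix. For good $s$, Proposition 3 therefore gives
$$|u(\zeta)-T(s)|\le\log2\qquad\text{whenever }\log|\zeta|=s.$$
Choose good points $s_0\in(-L,0)$, $s_1\in(0,L)$ and $s_2\in(2L,3L)$. On the three corresponding circles, $|u-T(0)|\le C_0:=3LD+\log2$.

The function $u$ is subharmonic on $\mathbb C^\times$. So its mean $R(s)$ over the circle $\log|\zeta|=s$ is a finite convex function of $s$. Consequently
$$R(0)\le\max\{R(s_0),R(s_1)\}\le T(0)+C_0,$$
and
$$R(0)\ge R(s_1)-\frac{s_1}{s_2-s_1}\big(R(s_2)-R(s_1)\big)\ge T(0)-3C_0.\qquad∎$$

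### Proof of Theorem C(b)

Let $U$ be the voltages, and let $\phi$ come from a homomorphism $\phi:\Gamma\to\mathbb Z$. For $|\zeta|=1$, the map $g\mapsto\zeta^{\phi(g)}g$ extends to a trace-preserving automorphism of $\mathcal N\Gamma$. So the integrand in (a) is the constant $\log\Delta(A_\Gamma)$. This proves the inequality.

For covers above $G^{\rm ab}$ we can always use the example $\phi$ from Section 1, so $C$ depends only on $G$.

To make it depend only on $b_1(G)$, consider $A-\lambda$ for $\lambda\in\mathbb C$. Eliminate loopless vertices of degree $1$ or $2$, one at a time, by Schur complements. Each pivot is a scalar rational function of $\lambda$, equal to $-\lambda+O(1)$ at infinity. So all pivots are defined and nonzero outside a finite set of $\lambda$.

Each step gives a graph matrix on a graph with the same fundamental group and the same quotient $\Gamma$. It divides both $\Delta$ and $\|P\|$ by the modulus of the pivot. The process ends at a graph with one vertex or with minimum degree at least $3$. There are only finitely many such graphs with a given $b_1$.

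So the inequality holds for $A-\lambda$ with a constant $C(b_1(G))$, for all but finitely many $\lambda$. Both $\log\Delta(A_\Gamma-\lambda)$ and $\log\|P_{A-\lambda}\|$ are subharmonic in $\lambda$. Taking means over circles shrinking to $0$ gives the inequality at $\lambda=0$. ∎

### Proof of Theorem A

The determinant expansion [LMST, Proposition 3.8] is
$$P_{\lambda-H}(z)=\sum_{\gamma\in\mathcal Z}\pm\,w_\gamma\,m_{G\setminus\gamma}(\lambda)\,z^\gamma,\qquad w_\gamma=\prod_{e\in\gamma}w_e\ne0.$$
For nonreal $\lambda$, Theorem C(b) thus gives
$$|V|\int\log|\lambda-y|\,d\mu_\Gamma(y)=\log\max_\gamma|w_\gamma m_{G\setminus\gamma}(\lambda)|+O(1), \tag{4}$$
with an error bounded in terms of $G$ and $\phi$.

Put $\lambda=\theta+i\eta$, divide by $\log\eta$, and let $\eta\downarrow0$. By dominated convergence, the left side tends to $|V|\mu_\Gamma(\{\theta\})$. The right side tends to $k_\theta$. This proves the atom formula.

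Let $Q(\lambda)=\prod_{\theta\in\mathbb R}(\lambda-\theta)^{k_\theta}$. The polynomials $f_\gamma=w_\gamma m_{G\setminus\gamma}/Q$ have no common real zero, and they do not depend on $\Gamma$. Subtract $\log|Q(\lambda)|$ from (4), put $\lambda=x+i\eta$, and let $\eta\downarrow0$. Monotone convergence gives
$$|V|\int\log|x-y|\,d\nu_\Gamma(y)=\log\max_\gamma|f_\gamma(x)|+O(1)\qquad(x\in\mathbb R).$$
The right side is bounded below on compact sets. All the measures $\nu_\Gamma$ are supported in one compact interval determined by $G$ and $H$. This proves (1).

Taking $x\in I$ in (1) gives $\nu_\Gamma(I)\le C/\log(1/|I|)$. The same bound holds for $G^{\rm ab}$, and the atomic parts agree. This proves (2). ∎

## 6. Proof of Theorem B

We build a chain along which solutions grow exponentially for about $2^{k-1}$ steps and then decay for as long. Such a chain has a very small singular value. The idea of obtaining long chains from a computation inside a group is Grabowski's [Gr].

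There is an extra obstacle here. Passing above $G^{\rm ab}$ multiplies every edge weight by an independent random phase, so exact cancellations are lost. We therefore arrange that growth or decay is decided by a computation whose length is polynomial in $k$. It then suffices to control the phases to polynomial accuracy.

Below, $C$ denotes constants independent of $k$, and $\tau$ is the canonical group trace.

### Step 1. Clocks

Let $M=\bigoplus_{k\ge2}M_k$ with $M_k\cong(\mathbb Z/2)^k$, written multiplicatively. List bases of $M_2,M_3,\dots$ consecutively as $c_1,c_2,\dots$. Put $d=d_k=2+3+\dots+k\le k^2$.

Identify $M_k$ with the additive group of $\mathbb F_{2^k}$. Let $T\in\operatorname{Aut}M$ act on each $M_k$ as multiplication by a generator of $\mathbb F_{2^k}^\times$. Then $T$ cyclically permutes the minimal projections $p_0,\dots,p_{2^k-2}\in\mathbb CM_k$ of the nontrivial characters. We index them so that $T(p_i)=p_{i+1}$. Each has trace $2^{-k}$. Put
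$$n=2^{k-1}-1,\qquad\Phi_k=\sum_{0\le i<n}p_i-\sum_{n\le i<2n}p_i.$$

### Step 2. A short word that reads a clock

**Lemma 6.** *There are a countable solvable group $K$ containing $M$ in its centre, and unitaries $W_1,\dots,W_m\in\mathbb CK$, with the following property. For every $k\ge2$ there are $n_i\in\{1,d_k\}$ such that*
$$\tau\big(\Phi_kW_1^{n_1}\cdots W_m^{n_m}\big)\ge\tfrac14.$$

*Proof.* We use central extensions of the type introduced by P. Hall [Ha]. Let $L$ be a group, $Z$ an elementary abelian $2$-group, and $\kappa:L\to Z$ any function. Extend $\omega(g,h)=\kappa(h^{-1}g)$ biadditively to $\mathbb F_2[L]\times\mathbb F_2[L]$. Give $\mathbb F_2[L]\times\mathbb F_2[L]\times Z$ the product
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,cc'\omega(a,b')).$$
Form the semidirect product with $L$, acting by left translation.

In the resulting group $Z$ is central. The involutions $u=(\delta_1,0,1)$ and $v=(0,\delta_1,1)$ satisfy $(gug^{-1}v)^2=\kappa(g)$ for $g\in L$. The $L$-conjugates of $u$ commute with each other.

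Let $K_1$ be this group for $L=\langle s_1\rangle\cong\mathbb Z$ and $Z=M$, with $\kappa(s_1^j)=c_j$ for $j\ge1$ and $\kappa=1$ elsewhere. Then $u_j=s_1^jus_1^{-j}$ satisfies $vu_jv=c_ju_j$ for $j\geq1$.

Next let $L=(\mathbb Z/2)\wr\mathbb Z$, with shift $s_2$ and lamps $x_j=s_2^jx_0s_2^{-j}$. For each $k$ and each character $\chi$ of $\langle c_1,\dots,c_{d_k}\rangle$, put
$$x_\chi=\prod_{1\le j\le d_k,\ \chi(c_j)=-1}x_j,\qquad g_\chi=x_\chi s_2^{d_k}.$$
The elements $g_\chi$ are distinct as $(k,\chi)$ varies.

Take $Z=\{1,\sigma\}$. Define $\kappa'(g_\chi)=1$ when $\chi(\Phi_k)=1$, and $\kappa'=\sigma$ at all other elements of $L$. Call the resulting group $K_2$, and its two involutions $u',v'$.

Set $K=K_1\times K_2$ and $s=s_1s_2$. The elements
$$J_j=\tfrac12(1+u_j)+\tfrac12(1-u_j)x_j=s^jJ_0s^{-j}$$
are commuting self-adjoint unitaries. Define
$$\Pi=J_1\cdots J_d=(sJ_0)^ds^{-d},\qquad X=v\Pi v\Pi s_2^d,\qquad\Omega=(Xu'X^{-1}v')^2.$$
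Since $\Pi^{-1}=\Pi$, the word $\Omega$ has the form $W_1^{n_1}\cdots W_m^{n_m}$ with $n_i\in\{1,d\}$. The list $W_1,\dots,W_m$ does not depend on $k$.

Let $p_\chi$ be the central projection of $\chi$. On its range, $vJ_jv=J_j$ if $\chi(c_j)=1$, and $vJ_jv=x_jJ_j$ if $\chi(c_j)=-1$. Hence $p_\chi X=p_\chi g_\chi$ and $p_\chi\Omega=p_\chi\kappa'(g_\chi)$. Since $\tau(p_\chi\sigma)=0$,
$$\tau(\Phi_k\Omega)=\sum_{\chi(\Phi_k)=1}\tau(p_\chi)=n2^{-k}\ge\tfrac14.\qquad∎$$

### Step 3. A matrix of fixed size

Take the quotient of $\bigoplus_{i\in\mathbb Z}K$ by the central subgroup
$$\Big\{(a_i)\in\bigoplus_{i\in\mathbb Z}M:\ \prod_iT^i(a_i)=1\Big\}.$$
This subgroup is shift-invariant. Let $\Lambda$ be the semidirect product of the quotient with the shift $t$.

The group $\Lambda$ is solvable, and $K$ embeds in it as coordinate $0$. The subgroups $t^{-i}Kt^i$ commute pairwise, and all of them centralise $M$. Moreover $tat^{-1}=T(a)$ for $a\in M$.

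For $\rho$ in the open unit polydisc, put
$$R(\rho)=(1-\rho_1W_1)^{-1}\cdots(1-\rho_mW_m)^{-1}.$$
Lemma 6 bounds from below a Taylor coefficient of $\tau(\Phi_kR(\rho))$. By Cauchy's estimate, there is $\rho$ with all $|\rho_i|=1-1/d$ such that
$$|\tau(\Phi_kR(\rho))|\ge\tfrac14(1-1/d)^{dm}\ge c_0:=4^{-m-1}.$$
Fix this $\rho$. Then $\|R\|\le d^m$.

Choose $\beta\in\mathbb C$ with $|\beta|=c_0d^{-2m}/4$ and $\beta\,\tau(\Phi_kR)>0$. Put $\eta=c_0|\beta|/2$, so that $\eta\ge k^{-C}$.

The element $\Phi_k$ is central and self-adjoint in $\mathcal NK$. So $\tau(\Phi_k\log|r|)=\operatorname{Re}\tau(\Phi_k\log r)$ for $r\in\mathcal NK$ with $\|r-1\|\le1/2$, by [FK] applied in each central summand. The power series of the logarithm shows that this function of $r$ is $2$-Lipschitz there, and that
$$\tau(\Phi_k\log|1+\beta R|)\ge c_0|\beta|-|\beta|^2d^{2m}=\tfrac32\eta.$$

Consider the square matrix $B$ over $\mathbb C\Lambda$ with unknowns $y_1,\dots,y_m$ and $y_{m+1}=f$, and with rows
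$$(1-\rho_iW_i)y_i-y_{i+1}\quad(1\le i\le m),\qquad\alpha f-tf-\beta ty_1.$$
Here $\alpha\in\mathbb C$ is a free parameter. Expand the $W_i$ into group elements. Then $B$ is a sum of *terms*, each with a matrix position, a group element and a coefficient. The positions and group elements do not depend on $k$. All coefficients other than $\alpha$ have modulus at most $1$.

Call a choice of these other coefficients *$k$-good* if each is within $k^{-C_1}$ of the value just specified. Recall that $\|(1-\rho_iW_i)^{-1}\|\le k^2$ and $\|\beta R\|\le1/16$. So for a large enough constant $C_1$, every $k$-good choice has the following property. Setting the first $m$ rows to zero determines $y_1,\dots,y_m$ as bounded linear functions of $f$. The last row then becomes $(\alpha-tr)f$, where $r\in\mathcal NK$ does not depend on $\alpha$ and
$$\|r-1\|\le\tfrac14,\qquad\tau(\Phi_k\log|r|)\ge\eta. \tag{5}$$

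### Step 4. Small singular values

Fix a $k$-good choice, and put $r_i=t^{-i}rt^i$. These operators lie in pairwise commuting von Neumann algebras, and they commute with $p_0$. Define
$$S_1=\frac1n\sum_{0\le i<n}\log|r_i|,\qquad S_2=\frac1n\sum_{n\le i<2n}\log|r_i|.$$
They commute, and they have norm at most $1/3$. Since $\tau(p_0\log|r_i|)=\tau(p_i\log|r|)$, (5) gives
$$\tau(p_0(S_1-S_2))\ge\eta/n\ge2\eta\,2^{-k}.$$

For $a\in[-1/3,1/3]$, define the projection
$$q_a=p_0\,\mathbf 1\{S_1\ge a+\eta/2\}\,\mathbf 1\{S_2\le a-\eta/2\}.$$
By Fubini's theorem,
$$\int_{-1/3}^{1/3}\tau(q_a)\,da=\tau\big(p_0(S_1-S_2-\eta)_+\big)\ge\eta\,2^{-k}. \tag{6}$$

Suppose $\log|\alpha|=a\in[-1/3,1/3]$, and put $Y=\alpha^{-1}tr$. Then $Y^j=\alpha^{-j}t^jr_{j-1}\cdots r_0$, so
$$|Y^n|=e^{n(S_1-a)},\qquad|Y^{2n}|=e^{n(S_2-a)}|Y^n|.$$
For $\xi\in q_a\ell^2(\Lambda)$, both $\|\xi\|$ and $\|Y^{2n}\xi\|$ are therefore at most $e^{-n\eta/2}\|Y^n\xi\|$.

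Put $f=\sum_{0\le j<2n}Y^j\xi$. The summands are orthogonal, because $Y^j\xi$ lies in the range of $p_j$. So $\|f\|\ge\|Y^n\xi\|\ge\|\xi\|$, and
$$\|(\alpha-tr)f\|=|\alpha|\,\|\xi-Y^{2n}\xi\|\le\varepsilon_k\|f\|,\qquad\varepsilon_k:=4e^{-n\eta/2}.$$

The map $\xi\mapsto(y_1,\dots,y_m,f)$ is bounded below and commutes with the right action of $\Lambda$. Its image has von Neumann dimension $\tau(q_a)$, and $B$ has norm at most $\varepsilon_k$ on that image. The min–max principle gives
$$(\operatorname{Tr}\otimes\tau)\,\mathbf 1_{[0,\varepsilon_k]}(|B|)\ge\tau(q_{\log|\alpha|}). \tag{7}$$

### Step 5. The graph and its cover

Let $G$ be the bipartite multigraph whose vertices are the $m+1$ rows and $m+1$ columns of $B$. For each term, put two parallel edges oriented from its row to its column. This graph is connected.

Give an edge $e$ the voltage $(g,\delta_e)\in\Lambda\times\mathbb Z^{E_+}$, where $g$ is the group element of its term. The components of the derived graph are copies of one normal cover $G_\Gamma$, so the derived graph has spectral measure $\mu_\Gamma$. The group $\Gamma\le\Lambda\times\mathbb Z^{E_+}$ is solvable. Because of the second coordinate of the voltages, $G_\Gamma$ lies above $G^{\rm ab}$.

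The Fourier transform in $\mathbb Z^{E_+}$ turns the adjacency operator into the family $\left(\begin{smallmatrix}0&B_z\\B_z^*&0\end{smallmatrix}\right)$, with $z$ uniform on $\mathbb T^{E_+}$. Here $B_z$ has the same positions and group elements as $B$. Its coefficients are the independent random variables $z_e+z_{e'}$, one for each parallel pair $e,e'$. Hence
$$\mu_\Gamma([-\varepsilon,\varepsilon])=\frac1{m+1}\,\mathbb E\,(\operatorname{Tr}\otimes\tau)\,\mathbf 1_{[0,\varepsilon]}(|B_z|).$$

On the disc $|w|<2$, the variable $z_e+z_{e'}$ has density
$$\frac1{\pi^2|w|\sqrt{4-|w|^2}}\ge\frac1{2\pi^2}.$$
So the coefficients other than $\alpha$ are $k$-good with probability at least $k^{-C}$. Independently, $\log|\alpha|$ has a density bounded below on $[-1/3,1/3]$. By (6) and (7), for some $C$ and all large $k$,
$$\mu_\Gamma([-\varepsilon_k,\varepsilon_k])\ge2^{-k}k^{-C},\qquad\log(1/\varepsilon_k)\ge2^kk^{-C}.$$

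Given a small $\varepsilon$, put $\ell=\log(1/\varepsilon)$, and take the least $k$ with $2^k\ge\ell(\log\ell)^{C+1}$. Then $k=O(\log\ell)$, so $\varepsilon_k\le\varepsilon$. Therefore
$$\mu_\Gamma([-\varepsilon,\varepsilon])\ge\frac1{\ell(\log\ell)^{C'}}. \tag{8}$$

Choosing one parallel pair at each diagonal position of $B$ gives a spanning $2$-regular subgraph of $G$. So every $k_\theta$ is zero, and by Theorem A neither $\mu_\Gamma$ nor $\mu_{\rm ab}$ has atoms. In particular $P_H$ is a nonzero Laurent polynomial.

If $H(z)$ has an eigenvalue in $[-\varepsilon,\varepsilon]$, then $|P_H(z)|\le C\varepsilon$. The standard sublevel-set estimate for a nonzero trigonometric polynomial therefore gives $\mu_{\rm ab}([-\varepsilon,\varepsilon])=O(\varepsilon^c)$ for some $c>0$. This is negligible compared with (8), and Theorem B follows. ∎
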